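\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\rset}{\mathbb R}
\newcommand{\PE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\Nor}{\mathbf N}
\newcommand{\dist}{\mathsf d}
\newcommand{\Zlo}{Z_{\mathrm{lo}}}
\newcommand{\Zhi}{Z_{\mathrm{hi}}}
\newcommand{\pscal}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{H\hspace{-3pt}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On the hardness of spike-and-slab posterior distributions]{Spike-and-slab
posterior distributions are hard to compute on data from the model, even for
well-conditioned designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
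\maketitle

\begin{abstract}
Restricted eigenvalue conditions make spike-and-slab posterior distributions
statistically optimal in linear regression. We show that they do not make them
computable, even when the data are drawn from the Bayesian model itself. Assume
that noisy 3-XOR is hard, and let $q$ be a small prior inclusion probability.
For essentially every slab density, there are designs with unit columns and Gram
matrix at least $(1-C/\log(1/q))I$ on which the output of every polynomial-time
algorithm is at total variation distance $1-o(1)$ from the posterior
distribution. For fixed $q$ we obtain a gap between the Bayes risk and the risk
of all polynomial-time estimators, with a fixed i.i.d.\ prior, a constant
signal-to-noise ratio, and Gaussian covariates with well-conditioned covariance.
Hardness of sampling extends to $n\ll d$ and to smooth priors. In particular,
no Moreau-Yosida approximation is both accurate and efficiently samplable on
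these designs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Variable selection with spike-and-slab priors (\cite{MB88,GM97}) has strong
statistical guarantees. Under a compatibility or restricted eigenvalue condition
on the design, the posterior distribution contracts at the minimax rate
(\cite{CSV15}). The same conditions make the lasso minimax, and the lasso is a
convex program. Atchad\'e \cite{A15} looked for a comparable computational
scheme on the Bayesian side. He replaced the posterior distribution by a smooth
Moreau-Yosida approximation, bounded the error, and left open the trade-off
between accuracy and mixing. Behind that trade-off lies a basic question: do the
conditions that make the posterior distribution accurate also make it computable?

There has been much positive progress. Rapid mixing under signal strength
conditions was proved in \cite{YWJ16}, and \cite{MW24} gave a sampler for
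isotropic designs when the sample size $n$ is a large multiple of the dimension
$d$. For data drawn from the model with expected sparsity $s_\star$,
polynomial-time samplers are known at every noise level when $n$ exceeds
$s_\star^3$ (\cite{KSTZ25}), $s_\star^{3/2}$ (\cite{KSTZ26}), and most recently
$s_\star$ (\cite{LXC26}), up to logarithms. The designs in these last results
are nearly isometric on sparse vectors.

The known hardness results concern other regimes. Those of
\cite{ZWJ14,GVV24,BDT24} are about estimation, and use small restricted
eigenvalues or, in one result of \cite{GVV24}, an unidentifiable model. For
posterior sampling, \cite{BH24} treats worst-case observations, and
\cite{GJPPX24} builds a one-way function into a prior with dependent
coordinates. With an i.i.d.\ prior and a constant signal-to-noise ratio, hard
phases have long been predicted (\cite{KMSSZ12}) and have been proved for
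restricted classes of estimators (\cite{CM22}). We know of no reduction from a
standard assumption in that setting.

\subsection{Main contribution}
We answer the question in the negative, assuming the hardness of noisy 3-XOR
(sparse learning parity with noise). The prior is i.i.d., the slab can be
Gaussian, Laplace or elastic-net, and the data come from the model.
Theorem~\ref{thm:main} gives designs with unit columns and
\begin{equation}\label{eq:intro}
X'X\succeq\Big(1-\frac{C}{\log(1/q)}\Big)I_d
\end{equation}
for which no polynomial-time algorithm can sample the posterior distribution,
even crudely, or approximate its mean. The slab scale can be any fixed multiple
of the detection threshold. When $q=d^{-\alpha}$, the restricted eigenvalues in
\eqref{eq:intro} are at least $1-o(1)$ at every sparsity level. When $q$ is
fixed, the condition number and the signal-to-noise ratio are constants.
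Section~\ref{sec:appl} transfers the result to i.i.d.\ Gaussian covariates.

The difficulty is that a linear measurement of continuous coefficients has no
visible modular structure, and that the design must be chosen before the support
and the amplitudes. We obtain a modulus from the prior itself: a single nonzero
coefficient, whose position is unknown, adds a periodic random term to a
measurement. We then show that the measurements can be simulated exactly from
noisy parities, after disclosing a small fraction of the coefficients.

Several ingredients are borrowed. Periodic signals are used in the same spirit
in \cite{BRST21}. The link between Fourier coefficients of a planted constraint
and noisy parities is that of \cite{FPV18}. Simulating a weak leak by a rare
complete disclosure is the idea of \cite{DDF14}. Hiding one coordinate among many
below the detection threshold is classical (\cite{I97}).

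Section~\ref{sec:model} states the model and the assumptions, and
Section~\ref{sec:main} the main result. The design is built in
Section~\ref{sec:design}. Section~\ref{sec:appl} contains the applications, and
Section~\ref{sec:disc} the limitations. The proofs are in the Appendix.

\subsection{Notation}
We write $[N]=\{1,\dots,N\}$, and $\|\cdot\|_0$ for the number of nonzero
entries. Limits are taken as $N\to\infty$, and w.h.p.\ means with probability
tending to one. The total variation distance $\dist_{\rm tv}$ has maximum $1$. As
in \cite{A15}, $\dist_\beta$ is the supremum of the difference of integrals over
functions with $\|f\|_\infty+\|f\|_{\rm Lip}\le1$, for the metric
$(\|\delta-\delta'\|_0^2+\|\theta-\theta'\|^2)^{1/2}$ on $\{0,1\}^d\times\rset^d$.

An algorithm is \emph{efficient} if it is randomized and runs in polynomial time,
possibly with advice depending on the input size. Real numbers are handled to
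polynomially many bits. Our reduction uses arithmetic, elementary functions and
random draws, so rounding changes its output law by $o(1)$, and we ignore it.

\section{The posterior distribution and the assumptions}\label{sec:model}

Let $q\in(0,1)$, $a=\sqrt{2\log(1/q)}$, and let $p$ be a density on $\rset$. The
model is
\begin{equation}\label{model}
\delta_j\sim\mathbf{Ber}(q),\quad A_j\sim p,\quad \theta_j=a\,\delta_jA_j,\qquad
Z=X\theta+\xi,\quad \xi\sim\Nor(0,I_n),
\end{equation}
where the $\delta_j$, the $A_j$, $\xi$ and $X\in\rset^{n\times d}$ are independent.
We write $\check\Pi(\cdot\vert X,Z)$ for the posterior distribution of
$(\delta,\theta)$, $\bar\theta$ for the posterior mean, and $s_\star=qd$. With
unit columns, $a$ is the size at which a coefficient becomes individually
detectable. Rescaling $p$ puts the signal at any fixed multiple of that size.

\begin{assumption}\label{H1}
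The density $p$ can be sampled efficiently, and $w=\int_{-1}^1p>0$.
\end{assumption}

Let $s$ be uniform on $\{\pm1\}^N$. A \emph{planted sample} is a tuple
$(i,j,k,\chi)$, where $i,j,k$ are independent and uniform on $[N]$, and $\chi$ is
$s_is_js_k$ times an independent sign of mean $\beta_0=0.99$. In a \emph{null
sample}, $\chi$ is an independent uniform sign.

\begin{assumption}\label{H2}
Every efficient algorithm has advantage $o(1)$ in distinguishing
$\lceil N\log^2N\rceil$ planted samples from the same number of null samples.
\end{assumption}

\begin{remark}
H\ref{H2} is a form of the sparse parity assumption of \cite{Al03,ABW10}, with
constant noise and a nearly linear number of samples. The known polynomial-time
algorithms need about $N^{3/2}$ samples; see \cite{BBTV24} for an overview.
\end{remark}

We call a posterior distribution \emph{intractable} if, for every efficient
algorithm whose output $(\delta,\theta)$ has law $\hat\Pi$ given the data,
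\[
\PE\,\dist_{\rm tv}(\hat\Pi,\check\Pi)\to1\qquad\text{and}\qquad
\liminf\PE\,\dist_\beta(\hat\Pi,\check\Pi)\ge 2/3,
\]
and the same holds for the marginal laws of $\delta$. The expectations are over
data drawn from the model.

\section{Hardness of the posterior distribution}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume H\ref{H1}-H\ref{H2}. There are constants $q_0,c,C>0$, depending only on
$p$, with $C\le\frac12\log(1/q_0)$, such that the following holds. Let
$q=q_N\le q_0$ satisfy $\log(1/q)=O(\log N)$. There is an efficiently generated
random design $X\in\rset^{n\times d}$, with $cN\le qd\le CN$ and $n\le2d$, whose
Gram matrix $G=X'X$ always satisfies
\begin{equation}\label{eq:gram}
G_{jj}=1,\quad \max_{i\ne j}|G_{ij}|\le\frac{C}{\log(1/q)},\quad
\Big(1-\frac{C}{\log(1/q)}\Big)I_d\preceq G\preceq\frac Cq I_d,
\end{equation}
and for which, in the model \eqref{model}:
\begin{enumerate}[(i)]
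\item the posterior distribution is intractable;
\item every efficient estimator $\hat\theta$ satisfies
$\PE\|\hat\theta-\bar\theta\|_1\ge c\,a\,s_\star$ for all large $N$.
\end{enumerate}
\end{theorem}
\begin{proof}See the Appendix.\end{proof}

\begin{remark}\label{rem:risk}
Let $q$ be fixed and let $p$ have finite variance. By (ii) and Cauchy-Schwarz,
\[
\PE\|\hat\theta-\theta\|^2-\PE\|\bar\theta-\theta\|^2
=\PE\|\hat\theta-\bar\theta\|^2\ge(caq)^2d .
\]
The Bayes risk is $O(d)$. So every efficient estimator misses it by a factor
$1+c'$, for a constant $c'>0$.
\end{remark}

\subsection{Connection with the Moreau-Yosida approximation}
Let $\check\Pi_\gamma$ be the approximation of \cite{A15}, with any choice of
$\gamma$, or any other approximation. If it can be sampled efficiently with
expected $\beta$-error $o(1)$, then by (i) and the triangle inequality
\[
\liminf\PE\,\dist_\beta(\check\Pi_\gamma,\check\Pi)\ge2/3 .
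\]
For the elastic-net slab, the error bound of \cite{A15} tends to zero when
$\gamma$ is a sufficiently small inverse power of $d$. At such $\gamma$ no
Markov chain, and no other algorithm, samples $\check\Pi_\gamma$ efficiently on
the designs of Theorem~\ref{thm:main}. Thus a restricted eigenvalue condition
cannot by itself resolve the trade-off between accuracy and mixing.

\section{The design}\label{sec:design}

\subsection{Constants}
Put $\kappa=0.7$. Let $A^\circ$ have the law $p$ conditioned on $(-1,1)$. Fix
$a_0\in(0,1]$ with $\PP(|A^\circ|<a_0)\le0.1$, and set $\lambda=a_0/1000$. Let
$P_0,P_1,P_2$ be the probabilities that a Poisson$(\lambda)$ variable is $0$, $1$,
or at least $2$. Then $P_2\le\lambda P_1$. Let $r$ be an integer, large in terms
of $p$, and set
\[
\rho=rP_1,\qquad B=\lceil e^\rho/P_1\rceil,\qquad \tau=BP_1P_0^{B-1},\qquad
m=N\lceil e^{0.52\rho}/\tau\rceil .
\]
Note that $P_0^B\le\tau e^{-\rho}$.

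We also use constants $K,\Gamma>0$, $\epsilon\in(0,1)$, and integers
$R,M,\Delta,H$. A quantity that depends on these and on $q$, but not on $N$, is
called \emph{negligible} if its iterated upper limit is zero when we take, in this
order,
\begin{equation}\label{eq:limits}
q\to0,\ \ H\to\infty,\ \ \epsilon\to0,\ \ \Delta\to\infty,\ \ \Gamma\to\infty,\ \
M\to\infty,\ \ R\to\infty,\ \ K\to\infty .
\end{equation}
We write $\mathsf{neg}$ for such a quantity. Only finitely many occur. By fixing
$K,R,M,\Gamma,\Delta,\epsilon,H,q_0$ in turn, we make all of them smaller than any
prescribed function of $(p,r)$, uniformly in $q\le q_0$.

\subsection{Columns and rows}
The coordinates are divided into \emph{blocks}: $N$ \emph{data blocks}, and for
each $e\in[m]$, $B$ \emph{carrier blocks}. Each block consists of $H$
\emph{cells}. The coordinates of a cell are indexed by a \emph{label}
$(t,l_1,\dots,l_\Delta)\in\mathcal L=\{\pm1\}\times[M]^\Delta$ and by $u\in[b]$,
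where $b=\lceil\lambda/(wqH|\mathcal L|)\rceil$. We write $t(j)$ for the sign in
the label of coordinate $j$.

For $l\in[M]$, let $v_l$ and $h_l$ be the $(l-\frac12)/M$ quantiles of the laws
\[
\frac{1+\frac12\cos v}{4\pi R}\mathbf 1_{\{|v|\le2\pi R\}}\,\mathrm dv
\qquad\text{and}\qquad \kappa\,\mathsf{Dirac}(0)+(1-\kappa)\Nor(0,K^2).
\]
Write $\vartheta=\theta/a$. We set $X=\mathsf X/a$, so that
$X\theta=\mathsf X\vartheta$, where $\mathsf X$ has three kinds of rows.

\emph{Sum rows.} For each block, $\Gamma$ times its indicator vector.

\emph{Check rows.} Each check $e\in[m]$ has $r$ \emph{slots}. Slot $k$ points to a
uniformly chosen data block $i(e,k)$ and has a coefficient
$c_{e,k}\sim\Nor(0,K^2)$; all these choices are independent. Number the slots that
point to a given block in lexicographic order. If $(e,k)$ is the $j$-th of them,
it adds $t\,c_{e,k}+h_{l_j}$ to the entry of row $e$ at every coordinate of that
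block with label $(t,l_1,\dots,l_\Delta)$. On the carrier blocks of $e$, the entry
of row $e$ is $v_{l_1}$. Row $e$ is deleted if some $|c_{e,k}|>\Delta$, or if one
of its slots points to a block that receives more than $\Delta$ slots.

\emph{Diagonal rows.} For each coordinate $j$, the $j$-th unit vector times the
number $g_j>0$ that makes the norm of column $j$ of $\mathsf X$ equal to $a$.

In the sum and check rows, the entries are bounded, each column has at most
$\Delta+1$ nonzero entries, and each row has $O(1/q)$. So this part of $\mathsf X$
has squared column norms at most a constant $C_0$, and squared operator norm
$O(1/q)$. Hence $a^2-C_0\le g_j^2\le a^2$. This proves \eqref{eq:gram}, and the
bounds on $n$ and $qd$ are immediate. We regard the choices $i(e,k),c_{e,k}$ as
part of $X$.

\subsection{The hidden signs}
A cell with exactly one nonzero coordinate holds a \emph{token} if that coordinate
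has $|\vartheta_j|<1-\epsilon$, and is \emph{visible} if
$|\vartheta_j|>1+\epsilon$. Any other nonempty cell is \emph{irregular}. A token
has an amplitude $\vartheta_j$ and a label. Given the types of the cells and the
amplitudes, the positions of the tokens in their cells are independent and
uniform.

Under the first three limits in \eqref{eq:limits}, the probability that a block
has an irregular cell tends to zero. Under the same limits, the amplitudes of its
tokens converge in total variation to a Poisson$(\lambda)$ number of independent
copies of $A^\circ$.

Define $t\in\{-1,0,1\}^N$ as follows: $t_i$ is the sign in the label of the token
if data block $i$ has exactly one token, and $t_i=0$ otherwise. W.h.p.,
$\|t\|_0/N$ is within $\mathsf{neg}+o(1)$ of $P_1$. Let $\Zhi$ and $\Zlo$ be the
response in \eqref{model} with noise variance $1+\epsilon$ and
$(1+\epsilon)^{-1}$ respectively. The next two results say that the data
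determine $t$ but do not reveal it to an efficient algorithm.

\begin{proposition}\label{prop:decode}
Assume H\ref{H1}. There is a function $\hat t$ of $(X,\Zhi)$ such that
$\|\hat t-t\|_0\le12\lambda P_1N$ w.h.p.
\end{proposition}
\begin{proof}See the Appendix.\end{proof}

\begin{proposition}\label{prop:hard}
Assume H\ref{H1}-H\ref{H2}. If an efficient algorithm maps $(X,\Zlo)$ to
$x\in[-1,1]^N$, then $\PP(\pscal xt\ge P_1N/10)\to0$.
\end{proposition}
\begin{proof}See the Appendix.\end{proof}

The mechanism is as follows. If the carrier blocks of a check hold exactly one
token, of amplitude $A_0$, then the check gives a noisy value of the data term
modulo $2\pi A_0$. With two or more tokens it is almost uninformative, and having
none is much rarer than having one. Each data token attenuates the periodic
signal by the factor $\kappa$. The information in a check therefore decays like
$\kappa^2=0.49$ per token, while its low-degree Fourier coefficients in the signs
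decay like $2\kappa/\pi<0.45$ per token. The number $m$ of checks is chosen between
these two rates. Finally, $\kappa\sqrt2<1$ keeps the sum of the absolute Fourier
coefficients below one, so that a single noisy parity simulates a check.

\section{Application to Gaussian covariates and to smooth priors}\label{sec:appl}

Throughout this section we assume H\ref{H1}-H\ref{H2}. The covariance matrices
below are random, and may be given to the algorithm.

\begin{corollary}\label{cor:prop}
Fix $q\le q_0$. There are a constant $C_1$ and covariance matrices $\Sigma$, with
unit diagonal and $\frac12I_d\preceq\Sigma\preceq C_1I_d$, such that both
conclusions of Theorem~\ref{thm:main} hold for the design with
$n=\lceil C_1d\rceil$ independent rows $\Nor(0,\Sigma/n)$.
\end{corollary}
\begin{proof}See the Appendix.\end{proof}

\begin{corollary}\label{cor:high}
Suppose that $p$ has finite variance. Let $\alpha\in(0,1/2)$, $q=d^{-\alpha}$, and
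$s_\star\log^2d\le n\le d^{O(1)}$. There are covariance matrices $\Sigma$, with
unit diagonal and $\Sigma\succeq(1-O(1/\log d))I_d$, such that the posterior
distribution is intractable, as $d\to\infty$, for the design with $n$ independent
rows $\Nor(0,\Sigma/n)$.
\end{corollary}
\begin{proof}See the Appendix.\end{proof}

\begin{remark}
The design of Corollary~\ref{cor:high} satisfies the restricted eigenvalue
condition at sparsity $2s_\star$ w.h.p.\ (\cite{RWY10}). For $\Sigma=I_d$ and a
Gaussian slab, the posterior distribution can be sampled in polynomial time once
$n/s_\star$ exceeds a power of $\log d$ (\cite{LXC26}). So that result does not
extend to all covariances with unit diagonal and smallest eigenvalue $1-o(1)$.
\end{remark}

A narrow Gaussian spike is often used in place of the point mass to ease
computation. It does not remove the obstruction.

\begin{corollary}\label{cor:smooth}
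Fix $q\le q_0$ and $0<\gamma\le q/(2C)$. Replace the prior in \eqref{model} by
$\theta_j=a\delta_jA_j+\sqrt\gamma\,\zeta_j$, with independent
$\zeta_j\sim\Nor(0,1)$. There are designs with
$\frac12I_d\preceq X'X\preceq(2C/q)I_d$ for which the posterior distribution is
intractable.
\end{corollary}
\begin{proof}See the Appendix.\end{proof}

For a centered Gaussian slab, this prior is a fixed mixture of two centered
Gaussian distributions.

\section{Further discussion}\label{sec:disc}

The results are conditional on H\ref{H2}, and the constants are not of practical
size; in particular $q_0$ is extremely small. The prior is calibrated to the
sparsity of the signal, $q=s_\star/d$. We do not treat the complexity priors with
$q<1/d$ used in \cite{A15,CSV15}, under which a typical signal is zero.

The designs are built for the purpose. Their columns come in large, weakly
correlated groups, so that the \emph{upper} sparse eigenvalues diverge as $q\to0$.
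There is thus no conflict with results that assume a restricted isometry. The
conclusion is that a general computational guarantee needs an assumption beyond
lower restricted eigenvalues and a coherence of order $1/\log d$. Whether the hard
phase predicted for isotropic Gaussian designs at constant signal-to-noise ratio
follows from a standard assumption is not settled here.

\section{APPENDIX: Proof of the main results}

We extend the label of each token by independent uniform entries $l_j$,
$j>\Delta$. The contribution of the tokens to a check is then defined even if its
row is deleted. Distinct slots read distinct entries $l_j$. Hence, if the tokens'
amplitudes and signs in the data blocks are fixed, the checks can be treated as
i.i.d., each with its own slots, coefficients, entries $l_j$, carrier blocks and
noise.

We use the following law of large numbers repeatedly. Give the data blocks i.i.d.\
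states, and let $\phi$ be a bounded function of the variables of one check and of
the states of the blocks it points to. Then the conditional mean of $\phi$ given
all the states, and the average of $\phi$ over the $m$ checks, are w.h.p.\ within
$o(1)$ of the mean of $\phi$ computed with $r$ independent states. Indeed,
changing one state changes the conditional mean by $O(1/N)$, so McDiarmid's
inequality applies. Hoeffding's inequality then applies conditionally on the
states.

\subsection{Proof of Proposition \ref{prop:decode}}\label{sec:decode}

\subsubsection*{Step 1: removing the large coefficients}
Let $\tilde\vartheta_j$ be the $j$-th diagonal observation divided by $g_j$. Call
$j$ \emph{flagged} if $|\tilde\vartheta_j|>\sqrt{1+\epsilon}$, and set
$\hat\vartheta_j=\tilde\vartheta_j$ if $j$ is flagged and $\hat\vartheta_j=0$
otherwise. Call a block \emph{spoiled} if it has an irregular cell, if its flagged
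coordinates are not exactly the nonzero coordinates of its visible cells, or if
the sum of $|\hat\vartheta_j-\vartheta_j|$ over its flagged coordinates exceeds
$a^{-1/2}$.

A zero coordinate is flagged with probability at most $e^{-g_j^2/2}/g_j=O(q/a)$,
and a block has $O(1/q)$ coordinates. The noise in $\tilde\vartheta_j$ is $O(1/a)$.
So, given $X$, the blocks are spoiled independently, with probabilities that tend
uniformly to zero under the first three limits in \eqref{eq:limits}. Each block
meets at most $\Delta$ retained checks. Therefore w.h.p.\ only a negligible
fraction of the checks are retained and meet a spoiled block.

The fraction of deleted checks is also negligible w.h.p. Its mean is negligible,
since a block receives on average $rm/N$ slots. The number of slots that point to
overloaded blocks changes by at most $2\Delta+2$ when one $i(e,k)$ changes, which
gives concentration.

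\subsubsection*{Step 2: the score}
Consider $\Zhi-\mathsf X\hat\vartheta$. Let $Y_e$ be its entry in check row $e$, and
$\hat A_i$ its entry in the sum row of block $i$, divided by $\Gamma$. Call block
$i$ \emph{lit} if $|\hat A_i|>\Gamma^{-1/2}$. For $\sigma\in\{\pm1\}^N$, set
$T_e(\sigma)=0$ unless row $e$ is retained and exactly one of its carrier blocks
is lit. In that case let $\hat A_0$ be the value of this block, let $J$ be the set
of slots that point to lit blocks, and set
\[
T_e(\sigma)=\kappa^{|J|}\cos\Big(\frac{Y_e-\sum_{k\in J}c_{e,k}\hat A_{i(e,k)}
\sigma_{i(e,k)}}{\hat A_0}\Big).
\]
Let $\hat\sigma$ maximize $\sum_eT_e(\sigma)$. Put $\hat t_i=\hat\sigma_i$ if block
$i$ is lit, and $\hat t_i=0$ otherwise.

Let $T_e^\circ$ be the same statistic computed, for every check, from the
contributions of the tokens alone, with the same noise. For a retained check that
meets no spoiled block, the inputs of $T_e$ and $T_e^\circ$ differ by
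$O(a^{-1/2})$. The statistic is almost surely continuous at the inputs of
$T_e^\circ$, and depends on $\sigma$ through $r$ signs. So its oscillation under
such perturbations, maximized over these signs, has negligible mean. By Step 1 and
the law of large numbers, w.h.p.
\begin{equation}\label{eq:ideal}
\max_\sigma\frac1m\sum_e|T_e(\sigma)-T^\circ_e(\sigma)|\le\mathsf{neg}+o(1).
\end{equation}

\subsubsection*{Step 3: mean and variance}
Let the state $\omega_i$ of data block $i$ consist of the amplitudes $A_j$ and signs
$t_j$ of its tokens, and of the noise in its sum row. We compute the mean of
$T_e^\circ(\sigma)$, given the states of the blocks it points to, along
\eqref{eq:limits}.

As $\Gamma\to\infty$, a block is lit exactly when it has a token, and $\hat A_0$
tends to the sum $A_0$ of the carrier amplitudes. As $M\to\infty$, the mean of the
cosine becomes a product of characteristic functions at the frequency $1/A_0$. The
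noise gives $e^{-1/(2A_0^2)}$. A single carrier token gives $1/4$. If the lit
carrier block has several tokens, then almost surely $A_j/A_0\notin\{0,\pm1\}$,
and their factors vanish as $R\to\infty$.

A slot pointing to a block $i$ with $k\ge1$ tokens gives
\[
\kappa\prod_{j}\Big(\kappa+(1-\kappa)e^{-K^2A_j^2/(2A_0^2)}\Big)
\exp\Big(-\frac{K^2(\sum_jA_j(t_j-\sigma_i))^2}{2A_0^2}\Big).
\]
As $K\to\infty$ this tends almost surely to
$F_i(\sigma_i)=\kappa^{k+1}\mathbf 1\{t_j=\sigma_i\text{ for all }j\}$. Set $F_i=1$
for a block without tokens, and $c_p=\PE\exp(-1/(2A^{\circ2}))>0$. Apply dominated
convergence and the law of large numbers to the error, maximized over the $r$
signs. We obtain, w.h.p.,
\[
\max_\sigma\Big|\PE[T_e^\circ(\sigma)\vert\omega]-\frac{\tau c_p}4\bar F(\sigma)^r\Big|
\le\mathsf{neg}+o(1),\qquad \bar F(\sigma)=\frac1N\sum_iF_i(\sigma_i).
\]
Bounding the squared cosine by one gives in the same way, for all $\sigma$,
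\begin{align*}
\PE[T_e^\circ(\sigma)^2\vert\omega]
&\le B(1-P_0)P_0^{B-1}\big(1-0.51(1-P_0)\big)^r+\mathsf{neg}+o(1)\\
&\le V:=3\tau e^{-0.51\rho}.
\end{align*}

\subsubsection*{Step 4: uniform concentration}
Let $\varphi=P_0+\kappa^2P_1$ and $\mu=\tau c_p\varphi^r/4$. Since
$0.51P_1\le1-\varphi\le0.511P_1$, we have
$e^{-0.512\rho}\le\varphi^r\le e^{-0.51\rho}$, and $\mu\le V$.

If $\sigma_i=t_i$ whenever $t_i\ne0$, then
$\bar F(\sigma)\ge\varphi-\mathsf{neg}-o(1)$, and the mean of $T_e^\circ(\sigma)$
is at least $0.9\mu$. If $\sigma_i=-t_i$ for at least $10\lambda P_1N$ indices, then
\[
\bar F(\sigma)\le\varphi-4.9\lambda P_1+P_2+\mathsf{neg}+o(1)\le\varphi-3\lambda P_1 .
\]
For $r$ large, the mean is then at most $0.3\mu$. By Bernstein's inequality, given
$\omega$, the average of the $T_e^\circ(\sigma)$ deviates from its mean by more than
$\mu/5$ with probability at most $2\exp(-m\mu^2/(60V))$. Moreover
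\[
m\mu^2/V\ge Nc_p^2e^{0.006\rho}/48\ge60N
\]
for $r$ large. A union bound over the $2^N$ vectors $\sigma$, together with
\eqref{eq:ideal}, shows that w.h.p.\ $\hat\sigma_i=-t_i$ for fewer than
$10\lambda P_1N$ indices. The other errors of $\hat t$ come from blocks with
several tokens, or from blocks that are wrongly lit or unlit. These number at most
$(P_2+\mathsf{neg}+o(1))N$. \qed

\subsection{Proof of Proposition \ref{prop:hard}}

Given the samples of H\ref{H2}, we generate a pair $(X,\Zlo)$. In the planted case
it has the correct law up to $o(1)$, and most nonzero entries of $t$ equal the
corresponding entries of $s$.

\subsubsection*{Step 1: the diagonal and sum rows}
Draw the types of the cells, the amplitudes of the tokens, and the full contents
of the visible and irregular cells. It suffices to generate the diagonal
observations $a'\vartheta_j+\Nor(0,1)$ with $a'=a\sqrt{1+\epsilon}$. Those of
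$\Zlo$ follow by rescaling and adding noise. Only the cells holding tokens need an
argument.

Consider a token of amplitude $A$. Given its label $x$, the vector $W$ of diagonal
observations in its cell has the density
\[
L_x(W)=\frac1b\sum_{u=1}^b\exp\big(a'AW_{x,u}-a'^2A^2/2\big)
\]
with respect to $\Nor(0,I)$. Put $L_*=\min(1,\min_xL_x)$. Draw $W\sim\Nor(0,I)$, and
with probability $L_*(W)$ keep it and call the token \emph{hidden}. Otherwise call
it \emph{exposed}, and draw $(x,u,W)$ from the true law repeatedly, accepting with
probability $1-L_*(W)/L_x(W)$. This reproduces the true law. The label of a hidden
token is uniform and independent of everything drawn so far. Its index $u$ affects
no other row.

Here and below, the acceptance probability of such a rejection loop equals the
probability of entering it. So the expected number of its trials is at most one.

The von Bahr-Esseen inequality \cite{BE65} states that
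$\PE|\sum U_i|^\eta\le2\sum\PE|U_i|^\eta$ for independent centered variables and
$1\le\eta\le2$. Take $\eta=1+\epsilon/2$. Since
$a'^2A^2/2\le(1-\epsilon)\log(1/q)$, under $\Nor(0,I)$ we get
\[
\PE|L_x-1|^\eta\le8\,b^{1-\eta}e^{\eta(\eta-1)a'^2A^2/2}
\le8\,(bq^{1-\epsilon/2})^{-\epsilon/2}.
\]
This tends to zero as $q\to0$, because $b$ is of order $1/q$. The probability of
exposure is at most $\sum_x\PE|L_x-1|$, so it tends to zero as well. The hidden
tokens thus have the same Poisson limit as the tokens.

The sum rows depend only on the amplitudes, and can be generated. The contribution
to the checks of everything except the hidden tokens is known, and will be added
at the end. Let $I$ be the set of data blocks with exactly one hidden token. Draw
the signs of the hidden tokens in the other data blocks. The state of a data block
now consists of the amplitudes of its hidden tokens and of any signs so drawn.

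\subsubsection*{Step 2: simulating one check}
It remains to generate, for each check, the contribution $y$ of the hidden tokens
plus $\Nor(0,1/2)$ noise; further noise can be added afterwards. Draw the slots,
coefficients and carrier blocks of the check. Let $\mathcal S$ be the set of slots
that point into $I$, and $\sigma\in\{\pm1\}^{\mathcal S}$ the unknown signs in these
slots. The density $Q(y\vert\sigma)$ is an explicit Gaussian mixture with a bounded
number of terms.

We call a check \emph{open} if it will be generated using the signs of all the
blocks it points to. There are three cases, according to the number of hidden
tokens in the carrier blocks.

\smallskip\noindent\emph{No token.} The check is open, and $y$ will be drawn from
$Q(\cdot\vert\sigma)$.

\smallskip\noindent\emph{At least two tokens.} Let
$Q^\infty=Q(\cdot\vert1,\dots,1)$ and
$\varepsilon(y)=\max_\sigma(1-Q(y\vert\sigma)/Q^\infty(y))_+$. Draw $y\sim Q^\infty$
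and keep it with probability $1-\varepsilon(y)$. Otherwise the check is open, and
$y$ will be drawn from the normalized remainder $Q-(1-\varepsilon)Q^\infty$, by
rejection from $Q$.

The probability of opening is at most
$\sum_\sigma\|Q(\cdot\vert\sigma)-Q^\infty\|_1$, and this has negligible mean. To see
it, let $M\to\infty$; the Gaussian noise turns weak convergence into convergence in
$L^1$. Two carrier terms then have densities $u_j(y)(1+\frac12\cos(y/A_j))$,
$j=1,2$, where $u_j$ is uniform on $|y|\le2\pi R|A_j|$, and $|A_1|\ne|A_2|$ almost
surely. Their convolution differs from $u_1*u_2$ by integrals of nonconstant
sinusoids over intervals, multiplied by $O(R^{-2})$. The difference is supported on
an interval of length $O(R)$, so it is $O(1/R)$ in $L^1$. Any fixed translation
changes $u_1*u_2$ by $O(1/R)$ in $L^1$. The data terms therefore have no effect as
$R\to\infty$.

\smallskip\noindent\emph{One token, of amplitude $A_0$.} Let $\nu$ be the uniform
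density on $|y|\le2\pi R|A_0|$. For $k\in\mathcal S$, let $\phi_k=A\,c_{e,k}/A_0$,
where $A$ is the amplitude of the hidden token in slot $k$. Define
\begin{align*}
Q^\infty(y\vert\sigma)&=\nu(y)\Big[1+\frac12\operatorname{Re}\Big(ze^{\ii y/A_0}
\prod_{k\in\mathcal S}\kappa(\cos\phi_k-\ii\sigma_k\sin\phi_k)\Big)\Big]\\
&=\nu(y)\Big[1+\sum_{S\subseteq\mathcal S}\ell_S(y)\sigma^S\Big],
\end{align*}
where $\sigma^S=\prod_{k\in S}\sigma_k$. The known number $z$ is $e^{-1/(4A_0^2)}$
times a factor $\kappa e^{-\ii A_jt_jc_{e,k}/A_0}$ for each hidden token $j$ in each
slot $k\notin\mathcal S$. Thus $|z|\le1$ and $Q^\infty\ge\nu/2$.

The mean of $\sum_\sigma\|Q(\cdot\vert\sigma)-Q^\infty(\cdot\vert\sigma)\|_1$ is
negligible. Indeed, after $M\to\infty$, the carrier term translated by $x$ has a
density within $O(|x|/(R|A_0|))$ in $L^1$ of
$\nu(y)(1+\frac12\cos((y-x)/A_0))$. Averaging over the data terms and the noise
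gives the display, with each $\kappa$ replaced by
$\kappa+(1-\kappa)e^{-K^2A^2/(2A_0^2)}$. This tends to $\kappa$ as $K\to\infty$.

Since $\kappa(1+\beta_0^{-2})^{1/2}<1$, we have
\begin{equation}\label{eq:l1}
\sum_S\beta_0^{-|S|}|\ell_S(y)|\le\frac12\prod_{k\in\mathcal S}
\kappa\big(|\cos\phi_k|+\beta_0^{-1}|\sin\phi_k|\big)\le1 .
\end{equation}
Let $y\mapsto y^*$ exchange, by translation, the two halves of each period of
length $2\pi|A_0|$. This involution preserves $\nu$, and
$\ell_S(y^*)=-\ell_S(y)$. Put
\[
\varepsilon(y)=\max_{\sigma,\ y'\in\{y,y^*\}}
\Big(1-\frac{Q(y'\vert\sigma)}{Q^\infty(y'\vert\sigma)}\Big)_+ .
\]
Then $(1-\varepsilon)Q^\infty\le Q$. By symmetry,
$\int\varepsilon Q^\infty=\int\varepsilon\nu$ for every $\sigma$. This is at most
$4\sum_\sigma\|Q-Q^\infty\|_1$, and so has negligible mean.

Draw $y\sim\nu$. With probability $\varepsilon(y)$ the check is open, and is
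generated from the remainder as before. Otherwise select a set $S$ with probability
$\beta_0^{-|S|}|\ell_S(y)|$, or no set with the remaining probability. This is
possible by \eqref{eq:l1}. If no set is selected, output $y$. If $S$ is selected,
we need an \emph{answer}: an independent sign $\chi$ of mean
$\beta_0^{|S|}\sigma^S$. We then output the one of $y,y^*$ at which $\ell_S$ has the
sign $\chi$.

The density of the output from this branch is
\[
(1-\varepsilon)\nu\Big[1-\sum_S\frac{|\ell_S|}{\beta_0^{|S|}}
+\sum_S\frac{|\ell_S|}{\beta_0^{|S|}}
\big(1+\operatorname{sign}(\ell_S)\beta_0^{|S|}\sigma^S\big)\Big]
=(1-\varepsilon)Q^\infty .
\]
So the check has exactly the law $Q(\cdot\vert\sigma)$. If $S=\emptyset$, the answer
is $1$. If $1\le|S|\le100$, we declare the check open and will compute the answer
ourselves. If $|S|>100$, we call the check a \emph{query}.

\smallskip
The \emph{plan} of a check consists of all its random choices that are made before
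any unknown sign is consulted. Given the states of the data blocks, the plans are
i.i.d.\ and independent of the unknown signs.

\subsubsection*{Step 3: few signs must be disclosed}
In the bound on $|\ell_S|$, a slot outside $S$ contributes $\kappa|\cos\phi_k|$ if
it points into $I$, and at most $1$ otherwise. As $K\to\infty$, the mean of this
factor given $A_0$ tends to $1-P_1(1-2\kappa/\pi)\le1-0.55P_1$. Summing over
$1\le|S|\le100$, we find that a check is open with probability at most
\[
\tau e^{-\rho}+C_2\tau r^{100}e^{-0.55\rho}+\mathsf{neg},
\]
where $C_2$ is an absolute constant. Let $O_0$ be the set of data blocks to which
open checks point. We have $m\le2Ne^{0.52\rho}/\tau$. For $r$ large, the law of
large numbers therefore gives $|O_0|\le e^{-0.02\rho}N$ w.h.p.

Starting from $O_0$, repeat the following operation. If exactly one or two slots in
the set $S$ of some query point outside the current set, add their blocks. The
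final set $O$ is the smallest superset of $O_0$ to which the operation does not
apply.

We claim that $|O|<\eta_0N$ w.h.p., where $\eta_0=e^{-0.01\rho}$. Otherwise, stop
when the size first reaches $\eta_0N$. At least $\eta_0N/4$ queries have been used
by then. So there is a set $O'$ of size $\lceil\eta_0N\rceil+2$ such that at least
$\eta_0N/4$ checks have exactly one hidden carrier token and at least $100$ slots
pointing into $O'$. For a fixed $O'$, the number of such checks is binomial, with
mean at most
\[
m\cdot2\tau\cdot r^{100}(2\eta_0)^{100}\le C_3r^{100}e^{-0.48\rho}N,
\]
for an absolute constant $C_3$. A union bound shows that the probability in
question is at most
\[
(e/\eta_0)^{\eta_0N+3}\big(4eC_3r^{100}e^{-0.47\rho}\big)^{\eta_0N/4}.
\]
For $r$ large this tends to zero, and also $\eta_0\le P_1/100$. Put
$U=I\setminus O$. Then $|U|\ge P_1N/2$ w.h.p.

\subsubsection*{Step 4: planting the samples}
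Draw the signs of the blocks in $I\cap O$ ourselves, and let the sign of each
$i\in U$ be $s_i$. Call a query \emph{pending} if at least three slots of its set
$S$ point into $U$. Every check that is not pending can now be generated.

Replacing the pending plans by any other plans that are pending for $O$ leaves $O$
unchanged. Condition on the states, on $O$, on the set of pending checks, and on the
other plans. The pending plans are then i.i.d., with the law of a plan conditioned
to be pending. We discard them and draw them again, together with their answers.

First we produce longer parities. Reserve half of the samples of H\ref{H2} for
Step 5. Of the rest, keep those with all indices in $U$, and sort them into queues
by their first index. For $j\ge3$, take a sample from a uniformly chosen queue.
Then, $j-3$ times, take a sample from the queue named by the last index of the
previous sample. In the product of the $j-2$ signs $\chi$, the linking indices
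cancel. We obtain $j$ independent uniform indices in $U$, and their parity
multiplied by an independent sign of mean $\beta_0^{j-2}$.

To redraw a pending plan, repeat the following trial. Draw the $r$ blocks of the
slots uniformly, and a uniform subset $J\subseteq[r]$. Reject unless $|J|\ge3$ and
all slots in $J$ point into $U$. Overwrite these slots by the indices of a fresh
parity of length $|J|$; this does not change the joint law of the slots and $J$.
Draw the rest of the plan. Accept if it is a query and $J$ is exactly the set of
slots of $S$ that point into $U$.

Each pending plan is accepted with probability $2^{-r}$, so the accepted plan has
the required law. To get its answer, multiply the noisy parity by the known signs
in $S\setminus J$, and by an independent sign of mean $\beta_0^{|S|-|J|+2}$.

It remains to count the trials. Let $\varpi(O)$ be the probability, given the
states, that a fresh plan is pending for $O$. One plan needs $2^r/\varpi(O)$ trials
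on average. If check $e$ is pending, then $O$ equals the set $O^{-e}$ computed
without check $e$, and $O^{-e}$ is conditionally independent of the plan of $e$.
Hence $\PE[\mathbf 1\{e\text{ pending}\}/\varpi(O)]\le1$, and the expected total
number of trials is at most $2^rm=O(N)$.

So w.h.p.\ there are at most $N\log N$ trials. The queues requested are independent
and uniform on $U$, so w.h.p.\ each is requested $O(\log N)$ times. W.h.p.\ each
holds at least a constant times $\log^2N$ samples. No queue is therefore exhausted.

Finally, delete the rows that the design prescribes, and add the known
contributions and the remaining noise. We stop the whole procedure at a polynomial
time limit. In the planted case, $(X,\Zlo,t)$ has the correct law up to $o(1)$ in
total variation.

\subsubsection*{Step 5: the test}
Run the given algorithm, and let $x'$ be its output $x$ with the entries outside $U$
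set to zero. The vector $t$ agrees with $s$ on $U$ and vanishes off $U$, except on
$O$ and on the blocks with an exposed token. The latter are w.h.p.\ a negligible
fraction. Hence, outside an event of probability $o(1)$, $\pscal xt\ge P_1N/10$
implies $\pscal{x'}s\ge P_1N/20$.

Average $\chi\,x'_ix'_jx'_k$ over the reserved samples, and declare ``planted'' if
the result exceeds $\frac12\beta_0(P_1/20)^3$. The conditional mean of the average
is $\beta_0(\pscal{x'}s/N)^3$ in the planted case, and $0$ in the null case. By
Hoeffding's inequality, the advantage of this test is at least
$\PP(\pscal xt\ge P_1N/10)-o(1)$. By H\ref{H2} it tends to zero. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We prove a form of the theorem that also gives the corollaries.

\begin{lemma}\label{lem:transfer}
Let $X$ be the design of Section~\ref{sec:design}. Let $\theta$ be observed through
data $\mathcal Y$, consisting of a design and a response, such that the posterior
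distributions given $\mathcal Y$ and given $(X,\mathcal Y)$ coincide. Suppose that,
up to $o(1)$ in total variation for the joint laws with $(X,\theta)$:
\begin{enumerate}[(a)]
\item $\mathcal Y$ can be generated efficiently from $(X,\Zlo)$;
\item $\Zhi$ can be generated efficiently from $(X,\mathcal Y)$.
\end{enumerate}
Then the posterior distribution given $\mathcal Y$ is intractable. If (b) is exact
on an event of probability $1-o(1)$ determined by the designs, then conclusion (ii)
of Theorem~\ref{thm:main} holds as well.
\end{lemma}

\begin{proof}
Generate $\Zhi$ by (b). The additional randomness does not change the posterior
distribution. We use the notation of Section~\ref{sec:decode}. The flagged
coordinates and the $\hat A_i$ are efficiently computable. By (a),
Proposition~\ref{prop:hard} applies to any efficient function of
$(X,\mathcal Y,\Zhi)$. For $y\in\rset^d$, let $D_i(y)$ be the sum of $t(j)y_j$ over
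the unflagged coordinates $j$ of data block $i$.

\emph{Sampling.} On an unspoiled block with at most one token, $D_i(\delta)=t_i$.
So $\|D(\delta)-t\|_0\le2\lambda P_1N$ w.h.p. By Proposition~\ref{prop:decode},
$\delta$ lies w.h.p.\ in
\[
\mathcal A=\{\delta':\ \|D(\delta')-\hat t\|_0\le14\lambda P_1N\}.
\]
This set is determined by the data and the additional randomness. Hence
$\PE\,\check\Pi(\delta\in\mathcal A)\to1$.

If the output $\delta'$ of an efficient algorithm lies in $\mathcal A$, then
w.h.p.\ $\|D(\delta')-t\|_0\le26\lambda P_1N$. In that case
$x=\operatorname{sign}D(\delta')$ satisfies $\pscal xt\ge0.9P_1N$. By
Proposition~\ref{prop:hard}, $\PE\,\hat\Pi(\delta\in\mathcal A)\to0$. This gives the
total variation bound. The function $\frac23(\mathbf 1_{\mathcal A}(\delta)-\frac12)$
gives the bound on $\dist_\beta$.

\emph{The posterior mean.} All expectations are now restricted to the event on
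which (b) is exact. Let $\hat D_i$ be $\hat t_i$ times the projection of $\hat A_i$
on $[-1,1]$. We bound $\PE\|D(\vartheta)-\hat D\|_1$.

Unspoiled blocks with at most one token contribute at most
$(24\lambda P_1+\mathsf{neg}+o(1))N$, by Proposition~\ref{prop:decode}. An unspoiled
block with $k\ge2$ tokens contributes at most $k+1$, for a total of at most
$(2\lambda P_1+\mathsf{neg})N$. An unflagged coordinate has
$|\vartheta_j|\le2+2|\xi_j|/g_j$, with $\xi_j$ standard normal, and the number of
nonzero coordinates in a block is binomial with bounded mean. So $D_i(\vartheta)$
has a bounded second moment, and by Cauchy-Schwarz the spoiled blocks contribute
$\mathsf{neg}\cdot N$.

Thus $\PE\|D(\vartheta)-\hat D\|_1\le27\lambda P_1N$. By Jensen's inequality the
same bound holds for $\PE\|D(\bar\theta/a)-\hat D\|_1$.

Suppose that an efficient estimator has
$\PE\|\hat\theta-\bar\theta\|_1\le a\lambda P_1N$ along a subsequence. Then
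\[
\PE\|D(\hat\theta/a)-D(\vartheta)\|_1\le55\lambda P_1N .
\]
Put $x_i=\operatorname{sign}(D_i(\hat\theta/a)\hat A_i)$. Consider an unspoiled block
with one token, of amplitude $A$. We have $x_i=t_i$ provided $|A|\ge a_0$,
$|\hat A_i-A|<a_0$ and $|D_i(\hat\theta/a)-D_i(\vartheta)|<a_0$. So the expected
number of indices with $t_i\neq0$ and $x_i\ne t_i$ is at most
\[
(0.1+55\lambda/a_0+\mathsf{neg})P_1N\le0.2P_1N .
\]
By Markov's inequality, $\pscal xt\ge P_1N/10$ with probability at least
$1/2-o(1)$. This contradicts Proposition~\ref{prop:hard}. Since $N\ge s_\star/C$,
conclusion (ii) follows.
\end{proof}

For Theorem~\ref{thm:main}, take $\mathcal Y=(X,Z)$. Both (a) and (b) hold exactly,
by adding noise. The properties of $X$ were verified in Section~\ref{sec:design}.
\qed

\subsection{Proof of Corollaries \ref{cor:prop}, \ref{cor:high} and \ref{cor:smooth}}

For a design $X_1$ of full column rank, observing $X_1\theta+\Nor(0,\sigma^2I)$ is
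efficiently equivalent to observing $\theta+\Nor(0,\sigma^2(X_1'X_1)^{-1})$. The
noise covariance can be increased by adding noise. So (a) and (b) hold exactly for
the design $X_1$ with unit noise whenever
\begin{equation}\label{eq:sand}
(1+\epsilon)^{-1}G\preceq X_1'X_1\preceq(1+\epsilon)G .
\end{equation}
If $X_1\in\rset^{n\times d}$ has independent rows $\Nor(0,G/n)$, then w.h.p.\ the
singular values of $X_1G^{-1/2}$ lie within $2\sqrt{d/n}$ of one (\cite{DS01}).

\subsubsection*{Corollary \ref{cor:prop}}
Take $\Sigma=G$, and $C_1$ so large that \eqref{eq:sand} holds w.h.p. Then apply
Lemma~\ref{lem:transfer}. \qed

\subsubsection*{Corollary \ref{cor:high}}
Take the largest $N$ for which the design of Theorem~\ref{thm:main} has
$d_1\le s_\star$ columns. Then $N$ is of order $d^{1-2\alpha}$, so
$\log(1/q)=O(\log N)$. Let $\Sigma$ be block diagonal with blocks $G$ and
$I_{d-d_1}$, and write the response as $X_1\theta_1+X_2\theta_2+\xi$. We apply
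Lemma~\ref{lem:transfer} to $\theta_1$.

Since $d_1/n\to0$, the eigenvalues of $G^{-1/2}X_1'X_1G^{-1/2}$ tend to one in
probability. Condition (a) follows by drawing $X_2$ and $\theta_2$ ourselves.

For (b), ignore $X_2$. Given $\theta_2$, the vector $X_2\theta_2+\xi$ is
$\Nor(0,\sigma^2I_n)$ and independent of $(X_1,\theta_1)$, with
$\sigma^2=1+\|\theta_2\|^2/n$. As $\PE\|\theta_2\|^2=O(s_\star\log d)=o(n)$, we have
$\sigma^2\to1$ in probability. The residual variance $\hat\sigma^2$ of the
regression on $X_1$ is conditionally independent of the least squares estimator,
and $\hat\sigma^2-\sigma^2=O_\PP(n^{-1/2})$.

Add to that estimator Gaussian noise of covariance
$(1+\epsilon)G^{-1}-\hat\sigma^2(X_1'X_1)^{-1}$, which is positive definite w.h.p.
The resulting noise covariance differs from $(1+\epsilon)G^{-1}$ by a relative
error $O_\PP(\sqrt{d_1/n})=o_\PP(1)$ in Frobenius norm. The two Gaussian laws are
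therefore $o_\PP(1)$ apart in total variation, which is (b). The lower bounds for
the first $d_1$ coordinates of $\delta$ imply those for the whole vector. \qed

\subsubsection*{Corollary \ref{cor:smooth}}
Let $E=(I_n-\gamma XX')^{-1/2}$, and use the design $EX$. Its Gram matrix
$G(I_d-\gamma G)^{-1}$ lies between $G$ and $2G$. The response is
$EX(a\delta_jA_j)_j$ plus Gaussian noise of covariance $I_n+\gamma EXX'E=E^2$.
Multiplying it by $E^{-1}$ gives exactly the model \eqref{model}. So the posterior
distribution of $\delta$ is that of Theorem~\ref{thm:main}, and the data of the two
models are efficiently interchangeable. \qed

\end{document}
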